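\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}
{\Large Multiparameter ergodic averages converge where they are bounded}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{center}
Abstract
\end{center}

In this paper we consider ergodic averages over rectangles whose sides grow
independently, for functions which need not be integrable. We show that these
averages converge at almost every point where they are bounded. This proves a
conjecture of Hagelstein, Herden and Stokolos. The result holds for any number
of measure preserving maps, commuting or not, and for vector valued functions.
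For nonnegative functions we determine the products of sets of side lengths
along which the same conclusion holds, and we construct a counterexample for
all the other products. Finally, we treat bounds from one side. For integrable
functions we obtain the ergodic counterpart of Besicovitch's theorem on strong
derivatives, and for subadditive random fields we show that an almost surely
finite upper limit is a limit in probability.

\section{Introduction and the convergence theorem}

Almost sure convergence of ergodic averages is usually obtained from a maximal
inequality on a space of functions, together with convergence on a dense
subspace. For averages over rectangles this method requires a moment condition
stronger than integrability. The condition is optimal among moment conditions,
but it is not necessary for an individual function. It is therefore natural to
ask what decides the convergence for one given function, and in what way the
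averages can diverge.

The corresponding question in differentiation theory has a classical answer.
Besicovitch (1935) proved that the integral of an integrable function in the
plane is strongly differentiable at almost every point where its upper and
lower strong derivatives are finite. The extensions due to Saks and Ward are
presented in Ch. IV of Saks (1937). The phenomenon depends on the family of
rectangles. Oniani (1998) showed that it fails for some translation invariant
bases of rectangles, and Oniani (2013) proved it for products of bases which
satisfy a completeness condition.

We formulate the results first for two transformations. Let
$(\Omega,\mathcal{K},P)$ be a probability space and let $T$ and $S$ be measure
preserving maps of $\Omega$. Unless this is stated, they are not assumed to be
invertible, ergodic or commuting. For a measurable function $f$, with values in
a separable Banach space $\mathbb{B}$, set
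\[
A_{m,n}f(\omega)=\frac{1}{mn}\sum_{i=0}^{m-1}\sum_{j=0}^{n-1}
f(S^{j}T^{i}\omega),\qquad m,n\in\mathbb{N}=\{1,2,\dots\}.
\]
Limits and upper limits in $(m,n)$ are taken as $m\wedge n\rightarrow\infty$.
The basic convergence result is due to Dunford (1951) and Zygmund (1951).

\bigskip

\textbf{Theorem A} \textit{If $f$ is real and $E(|f|\log(1+|f|))<\infty$, then
$A_{m,n}f$ converges almost surely.}

\bigskip

The logarithm cannot be removed, even for i.i.d. random fields (Smythe, 1973).
For a single transformation, Hagelstein, Herden and Stokolos (2021) proved the
following theorem, in which no moment appears. They attribute its ergodic case
to Aaronson (see Exercise 2.3.1 in Aaronson, 1997).

\bigskip

\textbf{Theorem B} \textit{Let $T$ be an invertible measure preserving map of a
standard probability space and let $f$ be real and measurable. If the averages
$m^{-1}\sum_{i=0}^{m-1}f\circ T^{i}$ are almost surely bounded, then they
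converge almost surely.}

\bigskip

In the same paper (Conjecture 3 in the arXiv version) they conjectured that,
for a nonperiodic pair of invertible transformations and a real measurable $f$,
the condition $\sup_{m,n\geq1}|A_{m,n}f|<\infty$ a.s. implies that $A_{m,n}f$
converges almost surely. To our knowledge this has remained open. The proof of
Theorem B uses the first return map to a set on which the maximal function is
bounded. There is no such map for rectangles in $\mathbb{Z}^{2}$. Applying
Theorem B in each variable leads only to an iterated limit.

Our first theorem proves the conjecture, in a local form and without its
assumptions on the transformations.

\begin{theorem}
\label{main}Let $T$ and $S$ be measure preserving and let
$f:\Omega\rightarrow\mathbb{B}$ be measurable. Then $A_{m,n}f(\omega)$
converges in $\mathbb{B}$ for almost every $\omega$ such that
\begin{equation}
\limsup_{m\wedge n\rightarrow\infty}\|A_{m,n}f(\omega)\|<\infty,
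\label{bounded}
\end{equation}
and the limit is $\lim_{m}\lim_{n}A_{m,n}f(\omega)$. If $T$ and $S$ commute
then, for almost every $\omega$, the convergence is also equivalent to
\begin{equation}
\sup_{m,n\geq1}\|A_{m,n}f(\omega)\|<\infty.\label{maximal}
\end{equation}
\end{theorem}

Since (\ref{maximal}) always implies (\ref{bounded}), the conjecture follows
from the first part. In the proof we induce only in the direction of $T$ and
regard $n$ as a parameter. On the set used for inducing, the sums between
returns are dominated by a multiple of the return time, uniformly in $n$. The
return time is integrable, and it takes the place of the moment condition.

Hagelstein, Herden and Stokolos also raise the analogous question when $(m,n)$
is confined to a subset of $\mathbb{N}^{2}$. We answer it for product sets and
nonnegative functions. We say that an infinite set
$\{\gamma_{1}<\gamma_{2}<\dots\}\subset\mathbb{N}$ has \textit{bounded ratios}
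if $\sup_{k}\gamma_{k+1}/\gamma_{k}<\infty$.

\begin{theorem}
\label{restricted}Let $\Gamma_{1},\Gamma_{2}$ be infinite subsets of
$\mathbb{N}$ and let $\Gamma=\Gamma_{1}\times\Gamma_{2}$.

(i) Assume that $\Gamma_{1}$ or $\Gamma_{2}$ has bounded ratios, that $T$ and
$S$ commute, and that $f\geq0$ is measurable. Then $A_{m,n}f$ converges along
$\Gamma$ at almost every point where its upper limit along $\Gamma$ is finite.

(ii) Assume that neither set has bounded ratios. Let
$\varphi:[0,\infty)\rightarrow[0,\infty)$ be concave and nondecreasing, with
$\varphi(t)=o(\log t)$ as $t\rightarrow\infty$. Then there are $T$ and $S$
generating a free ergodic $\mathbb{Z}^{2}$ action, and an integrable $f\geq0$
with $E(f\varphi(f))<\infty$, such that almost surely
\[
\sup_{\Gamma}A_{m,n}f<\infty,\qquad\liminf_{\Gamma}A_{m,n}f=Ef,\qquad
\limsup_{\Gamma}A_{m,n}f=Ef+1.
\]
\end{theorem}

By Theorem A, one cannot take $\varphi(t)=\log(1+t)$ in the second part.

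These two theorems are proved in Section \ref{proofs} and extended to any
number of transformations in Section \ref{dimd}. In Section \ref{onesided} we
assume only a bound from above, first for integrable functions and then for
subadditive random fields. Section \ref{examples} contains examples. The
one-parameter facts which we use are collected in Section \ref{aux}.

\section{Proofs of Theorems \ref{main} and \ref{restricted}\label{proofs}}

In this section we write
\[
M_{m}g=\frac{1}{m}\sum_{i=0}^{m-1}g\circ T^{i}.
\]
A sequence $(G(m))_{m\geq1}$ of real random variables is called
\textit{subadditive} for $T$ if $G(m+k)\leq G(m)+G(k)\circ T^{m}$ a.s. for all
$m,k\geq1$. Its value at $\omega$ is denoted by $G(m,\omega)$.

With a view to the later sections we allow several parameters. Let $\Theta$ be
a product of finitely many infinite subsets of $\mathbb{N}$. For
$\theta\in\Theta$, the notation $\theta\geq N$ means that all the coordinates
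of $\theta$ are at least $N$, and $\theta\rightarrow\infty$ means that they all
tend to infinity.

The following lemma is the main step. The device of applying the ergodic
theorem to a supremum over a tail of parameters goes back to Maker (1940).
Peligrad and Voln\'{y} (2020) use it, with blocks of fixed length and bounded
variables, to pass from an iterated limit to a limit over rectangles. Here the
blocks have random lengths.

\begin{lemma}
\label{key}For each $\theta\in\Theta$ let $(G_{\theta}(m))_{m\geq1}$ be
subadditive for $T$, and set
\[
L=\limsup_{m,\theta\rightarrow\infty}\frac{1}{m}G_{\theta}(m).
\]
Let $Y$ be the set of all $\omega$ such that $L(\omega)<\infty$ and
\begin{equation}
\limsup_{\theta\rightarrow\infty}G_{\theta}(m,\omega)\leq0\quad\text{for all
sufficiently large }m.\label{inner}
\end{equation}
Then $L\leq0$ almost surely on $Y$.
\end{lemma}

\textbf{Proof of Lemma \ref{key}}

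\bigskip

The set $Y$ is the union, over $r\in\mathbb{N}$, of the sets $H_{r}$ of points
$\omega$ which satisfy, for all $m\geq r$,
\begin{equation}
\sup_{\theta\geq r}G_{\theta}(m,\omega)\leq rm\quad\text{and}\quad
\limsup_{\theta\rightarrow\infty}G_{\theta}(m,\omega)\leq0.\label{good}
\end{equation}
Fix $r$ such that $H=H_{r}$ has positive probability. For $\omega\in H$ let
$\tau(\omega)$ be the time of the $r$-th return to $H$, and let
$R\omega=T^{\tau(\omega)}\omega$. Thus $R$ is the $r$-th power of the first
return map. By Theorem \ref{kac}, $R$ preserves the restriction of $P$ to $H$
and $\tau$ is integrable on $H$. Note that $\tau\geq r$.

For $N\geq r$ define on $H$
\[
h_{N}(\omega)=\sup_{\theta\geq N}\,(G_{\theta}(\tau(\omega),\omega))^{+}.
\]
By (\ref{good}) we have $0\leq h_{N}\leq r\tau$ and $h_{N}\downarrow0$. Hence,
by dominated convergence,
\begin{equation}
\lim_{N\rightarrow\infty}\int_{H}h_{N}\,dP=0.\label{hN}
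\end{equation}

Let $t_{k}=\sum_{i=0}^{k-1}\tau\circ R^{i}$, so that
$R^{k}\omega=T^{t_{k}(\omega)}\omega$. Given $\omega\in H$ and $m\geq t_{2}$,
let $k\geq1$ be the integer with $t_{k+1}\leq m<t_{k+2}$. Then $k\leq m$,
$k\rightarrow\infty$ as $m\rightarrow\infty$, and
\[
r\leq m-t_{k}\leq\tau(R^{k}\omega)+\tau(R^{k+1}\omega).
\]
We cut the interval $[0,m)$ at $t_{1},\dots,t_{k}$ and use subadditivity. To
the last piece we apply (\ref{good}) at the point $R^{k}\omega\in H$. For all
$\theta\geq N$ this gives
\[
\frac{1}{m}G_{\theta}(m,\omega)\leq\frac{1}{k}\sum_{i=0}^{k-1}h_{N}
(R^{i}\omega)+\frac{r}{k}\left(\tau(R^{k}\omega)+\tau(R^{k+1}\omega)\right).
\]
The right hand side does not depend on $\theta$. By the ergodic theorem for
$R$, its second term tends to $0$ a.s. on $H$, and its first term tends to a
function $h_{N}^{\ast}\geq0$ which has the same integral as $h_{N}$. Therefore
$L^{+}\leq h_{N}^{\ast}$ a.s. on $H$ for every $N\geq r$. By (\ref{hN}),
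$\int_{H}L^{+}dP=0$. $\square$

\bigskip

We now apply the lemma to the averages of a family of functions.

\begin{proposition}
\label{family}Let $f_{\theta}:\Omega\rightarrow\mathbb{B}$, $\theta\in\Theta$,
be measurable, and set
\[
B=\{\limsup_{m,\theta\rightarrow\infty}\|M_{m}f_{\theta}\|<\infty\},\qquad
C=\{\limsup_{\theta\rightarrow\infty}\|f_{\theta}\|<\infty\}.
\]

(a) For almost every $\omega\in B$ we have $T^{k}\omega\in C$ for all $k\geq0$.

(b) If $f_{\theta}$ converges a.s. on $C$, then $M_{m}f_{\theta}$ converges
a.s. on $B$ as $m,\theta\rightarrow\infty$, and the limit is
$\lim_{m}\lim_{\theta}M_{m}f_{\theta}$.
\end{proposition}

\textbf{Proof of Proposition \ref{family}}

\bigskip

If $\omega\in B$, there is $r=r(\omega)$ such that
\begin{equation}
\|M_{m}f_{\theta}(\omega)\|\leq r\quad\text{for all }m\geq r,\ \theta\geq r.
\label{r}
\end{equation}
Since $f_{\theta}\circ T^{k}=(k+1)M_{k+1}f_{\theta}-kM_{k}f_{\theta}$, it
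follows that $T^{k}\omega\in C$ for all $k\geq r$. By Poincar\'{e}'s recurrence
theorem, almost every orbit which visits $\Omega\setminus C$ does so infinitely
often. This proves (a).

To prove (b), let $g=\lim_{\theta}f_{\theta}$ where the limit exists and $g=0$
elsewhere. By (a), for almost every $\omega\in B$,
\begin{equation}
\lim_{\theta\rightarrow\infty}M_{m}f_{\theta}(\omega)=M_{m}g(\omega)\quad
\text{for every }m\geq1.\label{fixedm}
\end{equation}
By (\ref{r}), we then have $\|M_{m}g(\omega)\|\leq r$ for $m\geq r$. So, by
Theorem \ref{onepar}, $M_{m}g$ converges a.s. on $B$.

The sequences $G_{\theta}(m)=m\|M_{m}(f_{\theta}-g)\|$ are subadditive for $T$.
At almost every point of $B$ they satisfy $G_{\theta}(m)\leq2rm$ for
$m\geq r$, $\theta\geq r$, and they satisfy (\ref{inner}) by (\ref{fixedm}).
Lemma \ref{key} yields
\[
\lim_{m,\theta\rightarrow\infty}\|M_{m}f_{\theta}-M_{m}g\|=0\quad\text{a.s. on }B,
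\]
and (b) follows. $\square$

\bigskip

\textbf{Proof of Theorem \ref{main}}

\bigskip

Take $\Theta=\mathbb{N}$ and $f_{n}=n^{-1}\sum_{j=0}^{n-1}f\circ S^{j}$. Then
$A_{m,n}f=M_{m}f_{n}$, and $B$ is the set where (\ref{bounded}) holds. By
Theorem \ref{onepar}, applied to $S$, the sequence $f_{n}$ converges a.s. on
$C$. The first part of the theorem is now Proposition \ref{family} (b).

Convergence implies (\ref{bounded}), and so does (\ref{maximal}). It remains to
show that, for commuting maps, (\ref{maximal}) holds a.s. on $B$. By
Proposition \ref{family} (a), a.s. on $B$ we have
$\sup_{n}\|A_{m,n}f\|<\infty$ for every fixed $m$. Since the maps commute we
can exchange their roles, and so $\sup_{m}\|A_{m,n}f\|<\infty$ for every fixed
$n$. The pairs $(m,n)$ which are not covered by (\ref{r}) lie in finitely many
rows and columns. Hence (\ref{maximal}) holds. $\square$

\bigskip

\textbf{Proof of Theorem \ref{restricted}}

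\bigskip

To prove (i) we may assume, by symmetry, that the ratios of $\Gamma_{1}$ are
bounded by a constant $q$. For every $m\geq\min\Gamma_{1}$ there is
$\gamma\in\Gamma_{1}$ with $m\leq\gamma\leq qm$. Since $f\geq0$, we have
$A_{m,n}f\leq qA_{\gamma,n}f$. So the upper limit along
$\mathbb{N}\times\Gamma_{2}$ is finite wherever the upper limit along $\Gamma$
is finite. By Theorem \ref{birkhoff}, the averages
$f_{n}=n^{-1}\sum_{j=0}^{n-1}f\circ S^{j}$ converge a.s. in $[0,\infty]$.
Therefore Proposition \ref{family} (b) applies with $\Theta=\Gamma_{2}$, and (i)
follows.

The example for (ii) is built from hyperbolic configurations of rectangles, as
in the classical examples of Bohr and Saks. They are placed in independent
stages and combined by the Borel--Cantelli lemma, as in Lemma 4 of Peligrad and
Voln\'{y} (2020). The gaps of $\Gamma_{1}$ and $\Gamma_{2}$ will be used to
skip the rectangles on which the averages would be large.

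We first choose integers $K_{c}\geq2$ and $\ell_{c}\geq2$, $c\geq1$, such that,
with $\delta_{c}=1/K_{c}$,
\begin{equation}
\sum_{c}\delta_{c}^{\ell_{c}}\left(1+\varphi(K_{c}^{\ell_{c}})\right)<\infty,
\qquad\sum_{c}\ell_{c}\delta_{c}^{\ell_{c}}=\infty,\qquad
\sum_{c}\ell_{c}\delta_{c}^{\ell_{c}+1}<\infty.\label{series}
\end{equation}
To do this, for $j=1,2,\dots$ take $K=2^{j}$ and take $\ell\geq2$ so large that
$1+\varphi(K^{\ell})\leq2^{-j}\ell$. This is possible because
$\varphi(t)=o(\log t)$. Repeat the pair $(K,\ell)$ exactly
$\lceil K^{\ell}/\ell\rceil$ times. This number lies between $K^{\ell}/\ell$
and $2K^{\ell}/\ell$. So the $j$-th group contributes at least $1$ to the
second series and at most $2^{1-j}$ to each of the other two.

Let $e_{0}=0$, $e_{c}=\ell_{1}+\dots+\ell_{c}$ and
$J_{c}=\{e_{c-1}+1,\dots,e_{c}\}$. For $i\in J_{c}$ put $\kappa_{i}=K_{c}$.

We now construct the first coordinate. Set $p_{0}=b_{0}=1$. Since the ratios of
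$\Gamma_{1}$ are unbounded, we can choose recursively two consecutive elements
$a_{i}<b_{i}$ of $\Gamma_{1}$ such that $a_{i}\geq b_{i-1}$ and
\begin{equation}
b_{i}\geq2^{i}p_{i},\qquad\text{where }p_{i}=2^{i}\kappa_{i}p_{i-1}a_{i}.
\label{periods}
\end{equation}
Let $\Omega_{1}$ be the inverse limit of the groups
$\mathbb{Z}/p_{i}\mathbb{Z}$, with its Haar probability. The map
$x\mapsto x+1$ is invertible, ergodic and aperiodic. Denote by
$x_{i}\in\{0,\dots,p_{i}-1\}$ the residue of $x$ modulo $p_{i}$, and let
\[
I_{i}=\{x:x_{i}<p_{i}/\kappa_{i}\}.
\]
This event has probability $1/\kappa_{i}$. Since $p_{i-1}$ divides
$p_{i}/\kappa_{i}$, it is independent of $x_{i-1}$, which determines
$I_{1},\dots,I_{i-1}$. Hence the events $I_{i}$ are independent. For $s\geq0$
define
\[
X_{c,s}=\prod_{i\in J_{c},\,i>s}\kappa_{i}1_{I_{i}},\qquad X_{c}=X_{c,0},
\]
where an empty product is $1$.

Let us compute the averages of $X_{c}$. The probability that
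$1_{I_{i}}(x+k)\neq1_{I_{i}}(x)$ for some $0\leq k<a_{i}$ is at most
$2a_{i}/p_{i}\leq2^{-i}$. So, for almost every $x$, this happens for finitely
many $i$ only. For $m\in\Gamma_{1}$ with $m\geq b_{1}$, define $s=s(m)$ by
$b_{s}\leq m<b_{s+1}$. Since $a_{s+1}$ and $b_{s+1}$ are consecutive in
$\Gamma_{1}$, we have $m\leq a_{i}$ for all $i>s$. Therefore, if $m$ exceeds a
bound which depends only on $x$,
\[
X_{c,s}(x+k)=X_{c,s}(x)\quad\text{for all }c\geq1\text{ and }0\leq k<m.
\]
The product of the remaining factors of $X_{c}$ is a nonnegative function of
$x_{s}$ with mean $1$. Along an orbit it has period $p_{s}$, so its average
over $m$ consecutive points differs from $1$ by at most $p_{s}/m$, which is at
most $2^{-s}$ by (\ref{periods}). Thus, for almost every $x$, all large
$m\in\Gamma_{1}$ and all $c$,
\begin{equation}
(1-2^{-s})X_{c,s}(x)\leq\frac{1}{m}\sum_{k=0}^{m-1}X_{c}(x+k)\leq
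(1+2^{-s})X_{c,s}(x).\label{avX}
\end{equation}

We repeat the construction with $\Gamma_{2}$, keeping the same $K_{c}$ and
$\ell_{c}$. This gives a group $\Omega_{2}$, functions $Y_{c,t}$ and $Y_{c}$,
and an index $t=t(n)$ for $n\in\Gamma_{2}$. On $\Omega=\Omega_{1}\times
\Omega_{2}$ the maps $T(x,y)=(x+1,y)$ and $S(x,y)=(x,y+1)$ generate a free
ergodic action. Define
\[
f=\sum_{c\geq1}g_{c},\qquad g_{c}(x,y)=\delta_{c}^{\ell_{c}}X_{c}(x)Y_{c}(y).
\]
The variables $g_{c}$ are independent, $g_{c}$ takes the values $0$ and
$K_{c}^{\ell_{c}}$, and $Eg_{c}=\delta_{c}^{\ell_{c}}$. By (\ref{series}), $f$
is integrable. The function $\varphi$ is subadditive, being concave and
nonnegative. By independence and Jensen's inequality,
\begin{align*}
E(f\varphi(f)) & \leq\sum_{c}E(g_{c}\varphi(g_{c}))+\sum_{c}Eg_{c}\,
E\varphi(f-g_{c})\\
& \leq\sum_{c}\delta_{c}^{\ell_{c}}\varphi(K_{c}^{\ell_{c}})+\varphi(Ef)\,Ef
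<\infty.
\end{align*}

By (\ref{avX}), almost surely and for large $(m,n)\in\Gamma$, the average
$A_{m,n}f$ lies between $(1-2^{-s})(1-2^{-t})Z_{s,t}$ and
$(1+2^{-s})(1+2^{-t})Z_{s,t}$, where $s=s(m)$, $t=t(n)$ and
\[
Z_{s,t}=\sum_{c\geq1}\delta_{c}^{\ell_{c}}X_{c,s}Y_{c,t}.
\]
Every pair $(s,t)\in\mathbb{N}^{2}$ arises in this way. So we have to find the
lower and upper limits of $Z_{s,t}$.

Let $u_{c}$ be the largest $k\in\{0,\dots,\ell_{c}\}$ such that $x\in I_{i}$
for all $e_{c}-k<i\leq e_{c}$. Then $P(u_{c}\geq k)=\delta_{c}^{k}$ for
$0\leq k\leq\ell_{c}$. If exactly $k$ elements of $J_{c}$ exceed $s$, then
\begin{equation}
X_{c,s}=K_{c}^{k}\,1_{\{k\leq u_{c}\}}.\label{run}
\end{equation}
Define $v_{c}$ in the same way from $y$. We have
\begin{align*}
P(u_{c}+v_{c}>\ell_{c}) & \leq\sum_{k=1}^{\ell_{c}}\delta_{c}^{k}\,
\delta_{c}^{\ell_{c}+1-k}=\ell_{c}\delta_{c}^{\ell_{c}+1},\\
P(u_{c}+v_{c}\geq\ell_{c}) & \geq\sum_{k=0}^{\ell_{c}-1}(1-\delta_{c})
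\delta_{c}^{k}\,\delta_{c}^{\ell_{c}-k}\geq\frac{1}{2}\ell_{c}
\delta_{c}^{\ell_{c}}.
\end{align*}
The pairs $(u_{c},v_{c})$ are independent. By (\ref{series}) and the two
Borel--Cantelli lemmas, almost surely
\begin{equation}
u_{c}<\ell_{c},\quad v_{c}<\ell_{c},\quad u_{c}+v_{c}\leq\ell_{c}\quad
\text{for all large }c,\label{eventually}
\end{equation}
and $u_{c}+v_{c}=\ell_{c}$ for infinitely many $c$.

Fix such a point. Let $s\wedge t$ be large and let $c$ be the index with
$s\wedge t\in J_{c}$. For $c^{\prime}<c$ we have
$X_{c^{\prime},s}=Y_{c^{\prime},t}=1$. For $c^{\prime}>c$ one of these two
factors vanishes, by (\ref{run}) and (\ref{eventually}). Hence
\[
Z_{s,t}=\sum_{c^{\prime}<c}\delta_{c^{\prime}}^{\ell_{c^{\prime}}}
+\delta_{c}^{\ell_{c}}X_{c,s}Y_{c,t}.
\]
The sum tends to $Ef$. The last term lies between $0$ and
$K_{c}^{u_{c}+v_{c}-\ell_{c}}\leq1$. For $s=t=e_{c}$ it equals
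$\delta_{c}^{\ell_{c}}$, which tends to $0$. If $u_{c}+v_{c}=\ell_{c}$, it
equals $1$ for $s=e_{c}-u_{c}$ and $t=e_{c}-v_{c}$, and both these indexes
belong to $J_{c}$. So the lower limit is $Ef$ and the upper limit is $Ef+1$.

Finally, choose $(m_{0},n_{0})\in\Gamma$, depending on the point, such that
$A_{m,n}f\leq Ef+2$ for all $(m,n)\in\Gamma$ with $m\geq m_{0}$, $n\geq n_{0}$.
Since $f\geq0$, for every $(m,n)\in\Gamma$ we have
\[
A_{m,n}f\leq m_{0}n_{0}\,A_{m\vee m_{0},n\vee n_{0}}f\leq m_{0}n_{0}(Ef+2).
\]
This proves (ii). $\square$

\section{The case of $d$ transformations\label{dimd}}

Let $T_{1},\dots,T_{d}$ be measure preserving maps of $\Omega$. For
$\mathbf{n}=(n_{1},\dots,n_{d})\in\mathbb{N}^{d}$ put
$|\mathbf{n}|=n_{1}\cdots n_{d}$ and
\[
A_{\mathbf{n}}f(\omega)=\frac{1}{|\mathbf{n}|}\sum_{k_{1}=0}^{n_{1}-1}\dots
\sum_{k_{d}=0}^{n_{d}-1}f(T_{d}^{k_{d}}\cdots T_{1}^{k_{1}}\omega).
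\]
The notations $\mathbf{n}\geq r$ and $\mathbf{n}\rightarrow\infty$ refer to all
the coordinates. For $\theta=(n_{2},\dots,n_{d})$ we denote by $f_{\theta}$ the
corresponding average of $f$ for the maps $T_{2},\dots,T_{d}$. With $T=T_{1}$,
\begin{equation}
A_{(m,\theta)}f=M_{m}f_{\theta}.\label{split}
\end{equation}

\begin{theorem}
\label{maind}Let $f:\Omega\rightarrow\mathbb{B}$ be measurable. Then
$A_{\mathbf{n}}f$ converges as $\mathbf{n}\rightarrow\infty$ at almost every
point where $\limsup_{\mathbf{n}\rightarrow\infty}\|A_{\mathbf{n}}f\|<\infty$.
If the maps commute, then the set of convergence coincides almost surely with
$\{\sup_{\mathbf{n}}\|A_{\mathbf{n}}f\|<\infty\}$.
\end{theorem}

\textbf{Proof of Theorem \ref{maind}}

\bigskip

We use induction on $d$. The case $d=1$ is Theorem \ref{onepar}. Let $d\geq2$
and $\Theta=\mathbb{N}^{d-1}$, and let $B$ and $C$ be as in Proposition
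\ref{family}. By the induction hypothesis, $f_{\theta}$ converges a.s. on $C$.
The first assertion follows from (\ref{split}) and Proposition \ref{family} (b).

If the maps commute, the induction hypothesis also gives
$\sup_{\theta}\|f_{\theta}\|<\infty$ a.s. on $C$. By Proposition \ref{family}
(a), a.s. on $B$ the averages are bounded on each set $\{\mathbf{n}:n_{1}=m\}$.
By symmetry they are bounded on each set $\{\mathbf{n}:n_{j}=m\}$. The indexes
which do not satisfy $\mathbf{n}\geq r$ are covered by finitely many such sets.
So $\sup_{\mathbf{n}}\|A_{\mathbf{n}}f\|<\infty$ a.s. on $B$, and the second
assertion follows. $\square$

\begin{remark}
Theorem \ref{restricted} extends as follows. Consider commuting maps,
nonnegative functions and side lengths in
$\Gamma_{1}\times\dots\times\Gamma_{d}$. Bounded divergence on a set of
positive probability is impossible if and only if at most one $\Gamma_{j}$ has
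unbounded ratios. Indeed, if $\Gamma_{1},\dots,\Gamma_{d-1}$ have bounded
ratios, the comparison used for part (i) allows us to replace them by
$\mathbb{N}$. The induction above then applies with
$\Theta=\mathbb{N}^{d-2}\times\Gamma_{d}$, starting from Theorem
\ref{birkhoff}. If two of the sets have unbounded ratios, we use the example of
part (ii) in these two directions and let the other maps act on additional
factors, on which $f$ does not depend.
\end{remark}

\section{One-sided bounds\label{onesided}}

In this section the functions are real. If $f$ is integrable, then
$A_{\mathbf{n}}f$ converges in $L_{1}$ (see Theorem \ref{birkhoff}), and we
denote the limit by $\bar{f}$. For commuting maps which act ergodically,
$\bar{f}=Ef$. The next result describes the upper and the lower limit
separately, as Besicovitch's theorem does for strong derivatives.

\begin{theorem}
\label{besic}Let $T_{1},\dots,T_{d}$ commute and let $f$ be integrable. Then,
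almost surely,
\[
\limsup_{\mathbf{n}\rightarrow\infty}A_{\mathbf{n}}f\in\{\bar{f},+\infty\}
\qquad\text{and}\qquad
\liminf_{\mathbf{n}\rightarrow\infty}A_{\mathbf{n}}f\in\{-\infty,\bar{f}\}.
\]
\end{theorem}

\textbf{Proof of Theorem \ref{besic}}

\bigskip

It is enough to treat the upper limit. It is at least $\bar{f}$ a.s., because
convergence in $L_{1}$ implies almost sure convergence along a sequence of
indexes. For the opposite inequality we use induction on $d$. The case $d=1$ is
Birkhoff's theorem.

Let $d\geq2$ and let $g$ be the limit of $f_{\theta}$ in $L_{1}$. By Theorem
\ref{birkhoff}, $M_{m}g\rightarrow\bar{f}$ a.s. Consider the additive sequences
\[
G_{\theta}(m)=mM_{m}(f_{\theta}-g).
\]
Since the maps commute, $M_{m}f_{\theta}$ is the average of the integrable
function $M_{m}f$ for the maps $T_{2},\dots,T_{d}$. Its limit in $L_{1}$, as
$\theta\rightarrow\infty$, is $M_{m}g$. So, by the induction hypothesis, almost
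surely
\begin{equation}
\limsup_{\theta\rightarrow\infty}G_{\theta}(m)\in\{0,+\infty\}\quad
\text{for every }m.\label{dich}
\end{equation}
By (\ref{split}), the variable $L$ of Lemma \ref{key} is a.s. equal to
$\limsup_{\mathbf{n}}A_{\mathbf{n}}f-\bar{f}$. At a point where $L<\infty$, the
value $+\infty$ in (\ref{dich}) is excluded for all large $m$, so (\ref{inner})
holds. By Lemma \ref{key}, $L\leq0$ a.s. on $\{L<\infty\}$. $\square$

\bigskip

Without integrability there is no limit in $L_{1}$ to compare with. We show
that a bound from above produces one in probability. This is true even for
subadditive fields. A family $(F(\mathbf{n}))_{\mathbf{n}\in\mathbb{N}^{d}}$ of
real random variables is called a \textit{subadditive field} if, for every $j$,
it is subadditive for $T_{j}$ as a function of $n_{j}$ when the other
coordinates are fixed. For commuting maps, the sums
$|\mathbf{n}|A_{\mathbf{n}}f$ are an example. Ergodic theorems for integrable
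subadditive processes on rectangles were obtained by Smythe (1976) and by
Akcoglu and Krengel (1981). Here no moment is assumed.

\begin{theorem}
\label{subadd}Let $F$ be a subadditive field such that
\[
L=\limsup_{\mathbf{n}\rightarrow\infty}\frac{F(\mathbf{n})}{|\mathbf{n}|}
<+\infty\quad\text{a.s.}
\]
Then $L$ is invariant under every $T_{j}$, and $F(\mathbf{n})/|\mathbf{n}|$
converges to $L$ in probability, in $[-\infty,\infty)$, as
$\mathbf{n}\rightarrow\infty$.
\end{theorem}

The proof uses a partition of the orbit into intervals, in the manner of
Katznelson and Weiss (1982). The partition does not depend on the parameter.

\begin{lemma}
\label{packing}Let $(G_{\theta})$ be a countable family of sequences which are
subadditive for $T$. Let $w\in\mathbb{N}$, $\delta>0$ and $H,D\in\mathcal{K}$.
Assume that, for every $\theta$,
\[
G_{\theta}(m)\leq0\ \text{ on }H\text{ for all }m\geq w,\qquad
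G_{\theta}(w)\leq-\delta w\ \text{ on }D.
\]
Let $\rho=\lim_{m}M_{m}1_{D\cap T^{-w}H}$. Then, almost surely on $H$,
\[
\limsup_{m\rightarrow\infty}\ \sup_{\theta}\frac{1}{m}G_{\theta}(m)\leq
-\frac{\delta\rho}{2}.
\]
\end{lemma}

\textbf{Proof of Lemma \ref{packing}}

\bigskip

Let $\omega\in H$ and $m\geq3w$. Let $V$ be the set of integers
$k\in[w,m-2w]$ such that $T^{k}\omega\in D\cap T^{-w}H$. Take the smallest
element $k_{1}$ of $V$, then the smallest element $k_{2}\geq k_{1}+2w$, and so
on. We obtain $\nu\geq|V|/(2w)$ elements. The complement in $[0,m)$ of the
intervals $[k_{i},k_{i}+w)$ consists of intervals of length at least $w$. Each
of these starts at a time when the orbit is in $H$. By subadditivity,
$G_{\theta}(m,\omega)\leq-\nu\delta w\leq-\delta|V|/2$ for every $\theta$. It
remains to note that $|V|/m\rightarrow\rho(\omega)$ almost surely. $\square$

\bigskip

\textbf{Proof of Theorem \ref{subadd}}

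\bigskip

We begin with the invariance, say under $T=T_{1}$. For almost every $\omega$
there is $r$ such that $F(\mathbf{n},\omega)\leq r|\mathbf{n}|$ for all
$\mathbf{n}\geq r$. So, for $k\geq r$ and $\theta=(n_{2},\dots,n_{d})\geq r$,
\[
F((k+m,\theta),\omega)\leq rk|\theta|+F((m,\theta),T^{k}\omega).
\]
Dividing by $(k+m)|\theta|$ and letting $m,\theta\rightarrow\infty$, we obtain
$L(\omega)\leq L(T^{k}\omega)$ for all $k\geq r$. The bounded function
$\psi=\arctan L$ therefore satisfies $\psi\leq\lim_{m}M_{m}\psi$ a.s. The two
sides have the same expectation, so they are equal a.s. Hence $L$ is invariant.

On $\{L=-\infty\}$ the convergence holds pointwise. We may thus restrict $P$ to
the invariant set $\{L>-\infty\}$ and normalize it. After replacing
$F(\mathbf{n})$ by $F(\mathbf{n})-|\mathbf{n}|L$, we may also assume that
$L=0$. Then $P(F(\mathbf{n})>\delta|\mathbf{n}|)\rightarrow0$ for every
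$\delta>0$. So, if the conclusion fails, there are $\delta,\eta\in(0,1)$ such
that for every $r$ we can find $\mathbf{n}\geq r$ with
\begin{equation}
P(F(\mathbf{n})<-\delta|\mathbf{n}|)>\eta.\label{low}
\end{equation}

Set $\delta_{d}=\delta$, $\eta_{d}=\eta$ and, for $j=d,\dots,1$,
\[
\eta_{j-1}=\eta_{j}/4,\qquad\delta_{j-1}=\delta_{j}\eta_{j}/8.
\]
The field $G(\mathbf{m})=F(\mathbf{m})-\delta_{0}|\mathbf{m}|$ is subadditive.
Since $L=0$, we can choose $r$ such that
\[
H=\{G(\mathbf{m})\leq0\text{ for all }\mathbf{m}\geq r\}
\]
satisfies $P(H)>1-\eta_{0}$. Fix $\mathbf{n}\geq r$ for which (\ref{low})
holds. For $0\leq j\leq d$ let $L_{j}$ be the upper limit of
$G(\mathbf{m})/|\mathbf{m}|$ when $m_{i}=n_{i}$ for $i\leq j$ and the other
coordinates tend to infinity. Thus $L_{d}=G(\mathbf{n})/|\mathbf{n}|$ and
$L_{0}=-\delta_{0}$. We claim that
\begin{equation}
P(L_{j}<-\delta_{j})>\eta_{j},\qquad j=d,d-1,\dots,0.\label{claim}
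\end{equation}
For $j=0$ this is a contradiction, so the claim proves the theorem.

For $j=d$ the claim follows from (\ref{low}). Assume that it holds for some
$j\geq1$. Put $w=n_{j}$ and, for $\theta\in\mathbb{N}^{d-j}$,
\[
G_{\theta}(m)=\frac{G(n_{1},\dots,n_{j-1},m,\theta)}{n_{1}\cdots n_{j-1}
|\theta|}.
\]
(When $j=d$ there is no parameter and we have a single sequence.) These
sequences are subadditive for $T_{j}$. By (\ref{claim}), there is $N\geq r$
such that
\[
D=\{G_{\theta}(w)\leq-\delta_{j}w\text{ for all }\theta\geq N\}
\]
has probability larger than $\eta_{j}$. We apply Lemma \ref{packing} to
$T_{j}$ and the family $(G_{\theta})_{\theta\geq N}$. It gives
$L_{j-1}\leq-\delta_{j}\rho/2$ a.s. on $H$, where $0\leq\rho\leq1$ and
\[
E\rho=P(D\cap T_{j}^{-w}H)>\eta_{j}-\eta_{0}\geq3\eta_{j}/4.
\]
It follows that $P(\rho>\eta_{j}/4)>\eta_{j}/2$. So the set
$H\cap\{\rho>\eta_{j}/4\}$ has probability larger than $\eta_{j}/4=\eta_{j-1}$,
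and on this set $L_{j-1}<-\delta_{j-1}$ a.s. This is (\ref{claim}) for $j-1$.
$\square$

\section{Examples\label{examples}}

The first two examples show the limits of the results of Section
\ref{onesided}. The other two are applications.

\begin{example}
All four cases allowed by Theorem \ref{besic} occur for $d=2$. For a bounded
function both limits are finite. Let $f$ be the function of Theorem
\ref{restricted} (ii). Its averages over all rectangles are nonnegative and
diverge. By Theorem \ref{besic}, their lower limit is $Ef$ and their upper
limit is $+\infty$. For $-f$ the two limits are $-\infty$ and $-Ef$. In
particular, convergence in probability cannot be replaced by almost sure
convergence in Theorem \ref{subadd}.

Finally, consider $f(\omega)-f(\omega^{\prime})$ on $\Omega\times\Omega$, with
the diagonal action. For almost every $\omega$ there is a sequence of indexes
tending to infinity along which $A_{m,n}f(\omega)\rightarrow\infty$. Along a
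subsequence, $A_{m,n}f(\omega^{\prime})\rightarrow Ef$ for almost every
$\omega^{\prime}$. By Fubini's theorem the upper limit is $+\infty$ a.s., and
by symmetry the lower limit is $-\infty$ a.s.
\end{example}

\begin{example}
In Theorem \ref{subadd} the bound is needed almost surely, even for additive
fields. Let $(\xi_{j})$ be i.i.d. and nonnegative, with infinite mean, and let
$\varepsilon$ be an independent symmetric sign. Let $S$ shift the sequence
$(\xi_{j})$, let $T$ change $\varepsilon$ into $-\varepsilon$, and take
$f=\varepsilon\xi_{0}$. Then $A_{m,n}f=0$ for even $m$, and
\[
A_{m,n}f=\frac{\varepsilon}{mn}(\xi_{0}+\dots+\xi_{n-1})\quad\text{for odd }m.
\]
The upper limit is $0$ on $\{\varepsilon=-1\}$ and $+\infty$ on
$\{\varepsilon=1\}$. On the first set, $A_{m,n}f\rightarrow-\infty$ as
$n\rightarrow\infty$ for every odd $m$. So the averages do not converge in
probability on the set where their upper limit is finite.
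\end{example}

\begin{example}
Let $f_{n}$ be real measurable functions which converge a.s. to an integrable
function $f$. If $\sup_{n}|f_{n}|$ is integrable, Maker's argument shows that
$M_{m}f_{n}\rightarrow\lim_{m}M_{m}f$ a.s. as $m\wedge n\rightarrow\infty$. By
Proposition \ref{family}, without any domination this convergence holds at
almost every point where $\limsup_{m,n}|M_{m}f_{n}|<\infty$. This applies, for
instance, to the martingale $f_{n}=E(f|\mathcal{F}_{n})$, where
$(\mathcal{F}_{n})$ is an increasing filtration which generates $\mathcal{K}$.
\end{example}

\begin{example}
Let $T_{1},\dots,T_{d}$ commute and let $\mathcal{G}$ be a countable class of
real measurable functions with $\sup_{g\in\mathcal{G}}|g|<\infty$ everywhere.
Then $F(\mathbf{n})=|\mathbf{n}|\sup_{g\in\mathcal{G}}|A_{\mathbf{n}}g|$ is a
subadditive field. Assume the uniform weak law of large numbers, namely
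$F(\mathbf{n})/|\mathbf{n}|\rightarrow0$ in probability. By Theorem
\ref{subadd}, the uniform strong law over rectangles holds if and only if
$\limsup_{\mathbf{n}}F(\mathbf{n})/|\mathbf{n}|<\infty$ a.s.
\end{example}

\section{Auxiliary results\label{aux}}

We use the ergodic theorem in the following forms (see Krengel, 1985, Ch. 1
and, for vector valued functions, Section 4.2).

\begin{theorem}
\label{birkhoff}Let $T$ be measure preserving, with invariant sigma field
$\mathcal{I}$. If $g:\Omega\rightarrow\mathbb{B}$ is measurable and
$E\|g\|<\infty$, then $M_{m}g\rightarrow E(g|\mathcal{I})$ a.s. and in $L_{1}$.
In particular $g\circ T^{m}/m\rightarrow0$ a.s. If $g\geq0$ is measurable, then
$M_{m}g\rightarrow E(g|\mathcal{I})$ a.s. in $[0,\infty]$.
\end{theorem}

The operator $A_{\mathbf{n}}$ is a composition of $d$ one-parameter averages,
and these are contractions of $L_{1}$. It follows that, for integrable $f$,
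$A_{\mathbf{n}}f$ converges in $L_{1}$ to $\bar{f}=E_{1}\cdots E_{d}f$, where
$E_{j}$ is the conditional expectation given the invariant sigma field of
$T_{j}$.

The next result is due to Kakutani (1943) and Kac (1947). We recall the
argument, since we assume neither invertibility nor ergodicity.

\begin{theorem}
\label{kac}Let $T$ be measure preserving, let $P(H)>0$, and for $\omega\in H$
let $\tau(\omega)=\inf\{k\geq1:T^{k}\omega\in H\}$. Then
$\int_{H}\tau\,dP\leq1$, and the map $R\omega=T^{\tau(\omega)}\omega$ preserves
the restriction of $P$ to $H$.
\end{theorem}

Indeed, let $q_{k}$ be the probability that $T^{i}\omega\notin H$ for all
$0\leq i<k$, with $q_{0}=1$. Then $P(H\cap\{\tau>k\})=q_{k}-q_{k+1}$, and we sum
over $k\geq0$. Next, let $D\subset H$ be measurable. Splitting $T^{-n}D$
according to the last visit to $H$ before time $n$, we get
\[
P(D)=P(T^{-n}D)\geq\sum_{k=1}^{n}P(H\cap\{\tau=k\}\cap T^{-k}D).
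\]
Hence $P(R^{-1}D)\leq P(D)$. The same inequality for $H\setminus D$ gives
equality.

Finally, we need Theorem B in a local and vector valued form. The proof is the
inducing argument of Aaronson and of Hagelstein, Herden and Stokolos (2021).

\begin{theorem}
\label{onepar}Let $T$ be measure preserving and let
$g:\Omega\rightarrow\mathbb{B}$ be measurable. Then $M_{m}g$ converges almost
surely on the set $\{\sup_{m}\|M_{m}g\|<\infty\}$.
\end{theorem}

To see this, fix $K\in\mathbb{N}$ such that $H=\{\sup_{m}\|M_{m}g\|\leq K\}$
has positive probability. Let $\tau$ and $R$ be as in Theorem \ref{kac} and let
$t_{k}=\sum_{i=0}^{k-1}\tau\circ R^{i}$. The function
$h=\sum_{i=0}^{\tau-1}g\circ T^{i}$ satisfies $\|h\|\leq K\tau$ on $H$, so it
is integrable on $H$. For $t_{k}\leq m<t_{k+1}$, since $R^{k}\omega\in H$,
\[
\Big\|mM_{m}g-\sum_{i=0}^{k-1}h\circ R^{i}\Big\|\leq K\,\tau\circ R^{k}.
\]
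Now apply Theorem \ref{birkhoff} to $R$. Almost surely on $H$, the right hand
side is $o(k)$, the averages $k^{-1}\sum_{i=0}^{k-1}h\circ R^{i}$ converge, and
$m/k$ tends to a limit in $[1,\infty)$. Therefore $M_{m}g$ converges a.s. on
$H$, and it remains to take the union over $K$.

\end{document}
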